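# A SHORT PROOF OF THE COMPARISON THEOREM FOR SYMBOLIC AND ORDINARY POWERS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings in this paper are commutative and Noetherian, with identity. For an ideal $I$ of $R$, let $W$ be the set of elements lying in no associated prime of $I$, and let $I^{(t)}$ be the inverse image in $R$ of $I^tR_W$. Ein, Lazarsfeld and Smith [ELS] used multiplier ideals to show that $I^{(hn)}\subseteq I^n$ on a smooth variety of characteristic zero, where $h$ bounds the heights of the associated primes of $I$. Hochster and Huneke [HH2] extended this to all regular rings containing a field and gave two versions for singular rings.

For regular rings of characteristic $p$ their argument is very short. The difficulty lies in the other cases. Singular affine algebras require the Lipman–Sathaye theorem [LS], generic Noether normalizations and test elements. Characteristic zero requires the Artin–Rotthaus theorem [AR] and a long descent that preserves primary decompositions, symbolic powers and analytic spreads.

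We give a simpler proof of the whole of [HH2, Theorem 1.1], in the slightly stronger form below. A star denotes tight closure, which in characteristic zero means the equational tight closure of [HH3].

**Theorem 1.1.** *Let $R$ be a ring containing a field and let $I$ be an ideal. Let $h$ be a positive integer that bounds the analytic spread of $IR_P$ for every associated prime $P$ of $I$; any bound on the heights of these primes will do. Let $n\ge1$ and $k\ge0$.*

*(a) If $R$ is regular, then $I^{(hn+kn)}\subseteq (I^{(k+1)})^n$.*

*(b) If $I^{(k+1)}$ has finite projective dimension, then $I^{(hn+kn)}\subseteq \big((I^{(k+1)})^n\big)^*$. In particular, $I^{(hn)}\subseteq (I^n)^*$ when $I$ has finite projective dimension.*

*(c) If $R$ is reduced, equidimensional and finitely generated over a field $K$, with Jacobian ideal $J=\mathcal J(R/K)$, then $J^nI^{(hn+kn)}\subseteq (I^{(k+1)})^n$.*

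Part (c) implies both containments of [HH2, Theorem 1.1(c)], the one in a tight closure and the one with $J^{n+1}$. Requiring $h\geq1$ loses nothing. If $h=0$, the hypotheses of [HH2] force $I$ to be generated by an idempotent. The assertions with $k\ge1$ are then trivial, and those with $k=0$ must be read with $h=1$, since $I^{(0)}=R$.

There are three simplifications.

1. In characteristic zero, (a) is proved by truncating power series and specializing to one finite field. We use no approximation theorem, vanishing theorem or big Cohen–Macaulay algebra.
2. Part (c) is proved inside a polynomial ring, from one identity for a Jacobian determinant. We use neither the Lipman–Sathaye theorem nor test elements or test ideals.
3. Part (b) in characteristic zero still uses the desingularization theorem, as in [HH2]. However, the descent reduces to three applications of Nakayama's lemma.

Apart from textbook commutative algebra, (a) and (c) thus depend only on the flatness of Frobenius in a regular ring.

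The shortest later proof of (a) known to us is Murayama's [Mur], which also covers mixed characteristic. In equal characteristic zero it rests on equational tight closure or on the big Cohen–Macaulay algebras of [AS], and hence on Artin approximation. The exponent $n$ in (c) is due to Takagi [Ta], under additional hypotheses; see also [TW]. His proof, like the related results in [GMS], builds on the consequences of the Lipman–Sathaye theorem obtained in [HH2].

Several of our ingredients are borrowed. Section 2 is the argument of [HH2], rearranged around an equation of integral dependence as in [Mur]. Finite lists of relations similar to our Discussion 2.1 are used for specialization in [BHM]. The identity in Section 3 is Cartier's [Ca], and the multiplier it is applied to comes from Fedder's criterion [Fe]. Hasse derivatives are combined with Frobenius, for a different problem on symbolic powers, in [HS]. Truncation is familiar from the study of log canonical thresholds [dFM]. We have not found the proofs of Theorems 3.3 and 4.2 in the literature.

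We close with an outline for $k=0$. Let $u\in I^{(hn)}$ and $q=p^e$. By the pigeonhole principle, a power $u^m$ with $m$ about $q/n$ lies in $I^{[q]}R_W$. If $R$ is regular, flatness removes the denominator, so $u^{nm}\in(I^n)^{[q]}$. As $nm$ barely exceeds $q$, this forces $u\in I^n$. On a singular affine algebra we remove the denominator in the ambient polynomial ring, and the return trip costs one Jacobian minor for each of the $n$ factors. Over a power series ring we let $nm$ exceed $q$ by a small fixed proportion, and this slack absorbs the error made by truncation.

## 2. Regular rings and finite projective dimension in characteristic $p$

The integers $h,n\ge1$ and $k\ge0$ are fixed from now on. In characteristic $p$, the letter $q$ denotes a power of $p$, and $\mathfrak c^{[q]}$ is the ideal generated by the $q$th powers of the elements of $\mathfrak c$.

**Discussion 2.1: admissible quadruples.** Let $\mathfrak a,\mathfrak b$ be ideals and $w,u$ elements of a ring of any characteristic. We call $(\mathfrak a,\mathfrak b,w,u)$ *admissible* if

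* (A1) $\mathfrak a$ is generated by $h$ elements and $\mathfrak a^{k+1}\subseteq\mathfrak b$;
* (A2) $wu$ is integral over $\mathfrak a^{(h+k)n}$;
* (A3) $\mathfrak b:w=\mathfrak b$.

Every ring homomorphism preserves (A1) and (A2), and flat ones preserve (A3). Let $s+1$ be the degree of an equation of integral dependence in (A2). Using the equation inductively gives
$$(wu)^{s+j}\in\mathfrak a^{(h+k)nj}\qquad\text{for all } j\ge0. \tag{2.1}$$

**Lemma 2.2.** *Let $R$, $I$, $h$ be as in Theorem 1.1, and suppose that $R$ contains an infinite field $K$. For every $u\in I^{(hn+kn)}$ there is an admissible quadruple $(\mathfrak a,I^{(k+1)},w,u)$.*

**Proof.** We may assume that $I\neq R$. We choose a reduction as in [NR]. Let $V$ be the $K$-span of a finite generating set of $I$. For each associated prime $P$ of $I$, the graded ring $\Phi_P=\bigoplus_i I^iR_P/PI^iR_P$ has dimension at most $h$ and is generated over the residue field by the image of $V$.

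The space $V$ is not a finite union of proper subspaces. So we may choose $f_1,\dots,f_h\in V$ in turn, with $f_i$ outside the minimal primes of all those rings $\Phi_P/(f_1,\dots,f_{i-1})$ that have positive dimension. Then each $\Phi_P/(f_1,\dots,f_h)$ vanishes in large degrees.

Put $\mathfrak a=(f_1,\dots,f_h)$. The maximal ideals of $R_W$ come from associated primes of $I$, so Nakayama's lemma gives $I^{r+1}R_W=\mathfrak aI^rR_W$ for large $r$. Hence $u/1\in I^{(h+k)n}R_W$ is integral over $\mathfrak a^{(h+k)n}R_W$. Clearing denominators gives (A2) with $w\in W$. Condition (A1) is clear, and (A3) holds because $I^{(k+1)}$ is contracted from $R_W$. ∎

If the given field $K$ is finite, we pass to $R'=K(t)\otimes_KR$, a localization of $R[t]$ that is faithfully flat over $R$. The associated primes of $IR'$ are the ideals $PR'$, and the rings $\Phi_P$ change only by a field extension. Also $(IR')^{(j)}=I^{(j)}R'$. The hypotheses of Theorem 1.1 persist, and $J$ extends to the new Jacobian ideal. Ideal memberships in $R'$, including (2.2) below, descend to $R$. It therefore suffices to study admissible quadruples.

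**Discussion 2.3: Frobenius.** We use the following standard facts in characteristic $p$.

(F1) If $R$ is regular, the Frobenius endomorphism is flat [Ku]. Hence $\mathfrak c^{[q]}:y^q=(\mathfrak c:y)^{[q]}$ for every ideal $\mathfrak c$ and element $y$.

(F2) If $R$ is a regular domain, $a\ne0$, and $ay^q\in\mathfrak c^{[q]}$ for all large $q$, then $y\in\mathfrak c$. Otherwise $\mathfrak c:y$ lies in a maximal ideal $\mathfrak m$, and (F1) gives $a\in\bigcap_q\mathfrak m^q=0$.

(F3) Suppose that $R$ is regular or that $\mathfrak b$ has finite projective dimension. If $\mathfrak b:w=\mathfrak b$, then $\mathfrak b^{[q]}:w=\mathfrak b^{[q]}$. For regular $R$ this follows from (F1). In the other case, which is needed only for part (b), we use the theorem of Peskine and Szpiro [PS, I.1.7]: a finitely generated module of finite projective dimension has no higher Tor with $R$ viewed as an $R$-algebra through a power of Frobenius. Thus Frobenius base change preserves the exactness of
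$$0\to R/\mathfrak b\xrightarrow{\,w\,}R/\mathfrak b\to R/(\mathfrak b,w)\to0,$$
and $w^q$ is a nonzerodivisor modulo $\mathfrak b^{[q]}$.

Recall that $y\in\mathfrak c^*$ means that there is an element $a$, in no minimal prime of $R$, with $ay^q\in\mathfrak c^{[q]}$ for all large $q$ [HH1].

**Lemma 2.4.** *Let $R$ have characteristic $p$.*

*(a) If $\mathfrak c$ is generated by $r$ elements and $l\geq0$, then $\mathfrak c^{r(q-1)+lq+1}\subseteq(\mathfrak c^{l+1})^{[q]}$. In particular, $\mathfrak c^{(r+l)q}\subseteq(\mathfrak c^{l+1})^{[q]}$ if $r\geq1$.*

*(b) Let $(\mathfrak a,\mathfrak b,w,u)$ be admissible, and put $m=\lceil q/n\rceil+s$ and $N=n(s+1)$. Then $(wu)^m\in\mathfrak b^{[q]}$ and $nm\le q+N$.*

**Proof.** In a monomial in the generators of $\mathfrak c$, divide each exponent by $q$. The remainders total at most $r(q-1)$. If the degree exceeds $r(q-1)+lq$, the quotients therefore total at least $l+1$. This proves (a). For (b), we have $(wu)^m\in\mathfrak a^{(h+k)q}$ by (2.1), and we apply (a) and (A1). The inequality follows from $n\lceil q/n\rceil<q+n$. ∎

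**Theorem 2.5.** *Let $(\mathfrak a,\mathfrak b,w,u)$ be admissible in a ring $R$ of characteristic $p$. If $R$ is regular or $\mathfrak b$ has finite projective dimension, then*
$$u^Nu^q\in(\mathfrak b^n)^{[q]}\qquad\text{for all }q. \tag{2.2}$$
*Any element $u$ satisfying (2.2) lies in $(\mathfrak b^n)^*$, and it lies in $\mathfrak b^n$ if $R$ is regular.*

**Proof.** Lemma 2.4(b) and (F3) give $u^m\in\mathfrak b^{[q]}$. Taking $n$th powers gives (2.2).

Choose $t$ so that $0:u^t$ has stabilized. The ideal $(u^N)+(0:u^t)$ lies in no minimal prime $Q$, because $u$ is nilpotent in $R_Q$ whenever $u\in Q$. It therefore contains an element $a$ outside all minimal primes. For $q\ge t$ we have $au^q\in u^{N+q}R$, so $u\in(\mathfrak b^n)^*$. If $R$ is regular, localize and apply (F2). ∎

This proves parts (a) and (b) of Theorem 1.1 in characteristic $p$.

## 3. Singular affine algebras in characteristic $p$

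**Discussion 3.1: the operator attached to a minor.** Let $K$ have characteristic $p$, and let $S=K[x_1,\dots,x_r]$. Let $R=S/H$ be reduced and equidimensional of dimension $d$, and put $c=r-d$. The ideal $J$ is generated by the images of the Jacobian determinants $\delta$ of $c$ elements $f_1,\dots,f_c\in H$ with respect to $c$ of the variables.

Fix one such minor, and number the variables so that $\delta=\det(\partial f_i/\partial x_j)_{i,j\le c}$. Let $A=K[x_{c+1},\dots,x_r]$, a polynomial ring in $d$ variables. Put
$$E=E_q=(f_1\cdots f_c)^{q-1}\delta .$$
For $g\in S$, let $D(g)=D_q(g)$ be the coefficient of $(z_1\cdots z_c)^{q-1}$ in
$$g(x_1+z_1,\dots,x_c+z_c,x_{c+1},\dots,x_r).$$

The map $D$ is $A$-linear. Since $(x_j+z_j)^q=x_j^q+z_j^q$, it divides a monomial $x_1^{\alpha_1}\cdots x_c^{\alpha_c}$ by $(x_1\cdots x_c)^{q-1}$ if every $\alpha_j\equiv-1\pmod q$, and kills it otherwise. Thus $D$ is also linear over $q$th powers. In particular, $D(\mathfrak c^{[q]})\subseteq\mathfrak c^{[q]}$ for every ideal $\mathfrak c$ of $S$.

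**Lemma 3.2.** *With this notation:*

*(a) $EH\subseteq H^{[q]}$.*

*(b) $D(E)=\delta^q$.*

*(c) $D(Eg)\equiv\delta^qg\pmod H$ for every $g\in S$.*

**Proof.** (a) Let $y\in EH\subseteq H^{c(q-1)+1}$. At each minimal prime $Q$ of $H$, the ideal $HS_Q=QS_Q$ has $c$ generators, so $y\in H^{[q]}S_Q$ by Lemma 2.4(a). By prime avoidance, $vy\in H^{[q]}$ for some $v$ outside all these primes. Since $H$ is radical, $H:v=H$, and (F3) gives $y\in H^{[q]}$.

(b) This is Cartier's identity, and we include a proof. Use differential forms of $S$ over $A$, and write $\partial_j=\partial/\partial x_j$. For every $f\in S$,
$$f^{p-1}\,df\equiv\sum_{j=1}^c(\partial_jf)^p\,x_j^{p-1}\,dx_j\quad\text{modulo exact forms.}$$
Indeed, equality holds when $f$ is a monomial with coefficient in $A$. The right side is additive in $f$. The left side is additive modulo exact forms, its failure of additivity at $(f,g)$ being $d\Psi(f,g)$, where $\Psi=((X+Y)^p-X^p-Y^p)/p\in\mathbb Z[X,Y]$.

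Both sides are closed forms, so we may take the exterior product of these congruences for $f_1,\dots,f_c$. With $\xi=(x_1\cdots x_c)^{p-1}$, the result is
$$E_p\equiv\delta^p\xi\quad\text{modulo }\textstyle\sum_j\partial_jS .$$
Multiplication by the $p$th power $(f_1\cdots f_c)^{p(q-1)}$ commutes with every $\partial_j$. Hence $E_{pq}\equiv E_q^{\,p}\,\xi$ modulo the same subspace.

The operator $D_{pq}$ kills that subspace, since no monomial of $\partial_jg$ has $x_j$-exponent congruent to $-1$ modulo $p$. Also $D_{pq}(g^p\xi)=D_q(g)^p$, as one checks on monomials. Therefore $D_{pq}(E_{pq})=D_q(E_q)^p$. Since $D_1(E_1)=\delta$, induction gives (b).

(c) Modulo $H$, each $f_i(x+z)$ has no constant term in $z$. So $E(x+z)$ has no terms of $z$-degree less than $c(q-1)$. Only the constant term $g(x)$ of $g(x+z)$ can then contribute to the coefficient of $(z_1\cdots z_c)^{q-1}$ in $E(x+z)g(x+z)$. Thus $D(Eg)\equiv D(E)g$, and (b) applies. ∎

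**Theorem 3.3.** *Let $R$ be a reduced, equidimensional, finitely generated algebra over a field of characteristic $p$. If $(\mathfrak a,\mathfrak b,w,u)$ is admissible in $R$, then $J^nu\subseteq\mathfrak b^n$.*

**Proof.** Lift $w$ and $u$ to $S$, and write $\mathfrak b$ also for its inverse image in $S$. Then $H\subseteq\mathfrak b$ and $\mathfrak b:w=\mathfrak b$. Put $\mathfrak c=\mathfrak b^n+H$. We must show that $\delta_1\cdots\delta_nu\in\mathfrak c$ for any minors $\delta_1,\dots,\delta_n$.

Let $m$ and $N$ be as in Lemma 2.4(b), so that $(wu)^m\in\mathfrak b^{[q]}+H$. For any minor $\delta$, Lemma 3.2(a) gives $E(wu)^m\in\mathfrak b^{[q]}$. Since $S$ is regular, (F3) lets us cancel $w^m$. Applying $D$ and Lemma 3.2(c) then gives the second of the relations
$$Eu^m\in\mathfrak b^{[q]},\qquad \delta^qu^m\in\mathfrak b^{[q]}+H. \tag{3.1}$$

From now on let $E$, $D$ and $A$ belong to $\delta_1$. Multiply the first relation for $\delta_1$ by the second relation for each of $\delta_2,\dots,\delta_n$. The product lies in $(\mathfrak b^n)^{[q]}+EH\subseteq\mathfrak c^{[q]}$. Setting $v=\delta_2\cdots\delta_nu$ and using $nm\le q+N$, we obtain
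$$Eu^Nv^q\in\mathfrak c^{[q]}\qquad\text{for all }q. \tag{3.2}$$

The ideal $(u^N)+(H:u)$ contains $H$. Since $H$ is radical, this ideal lies in no minimal prime of $H$. The quotient of $S$ by it therefore has dimension less than $d$, and $A$ cannot embed in that quotient. So the ideal contains a nonzero element $a\in A$, which does not depend on $q$.

As $u$ divides $v$, we have $av^q\in u^Nv^qS+H$. By (3.2) and Lemma 3.2(a), $Eav^q\in\mathfrak c^{[q]}$. Now $D$ commutes with multiplication by $a$ and by $v^q$, so Lemma 3.2(b) gives
$$a(\delta_1v)^q=D(Eav^q)\in\mathfrak c^{[q]}\qquad\text{for all }q .$$
By (F2), applied in $S$, we conclude that $\delta_1v\in\mathfrak c$. ∎

This proves Theorem 1.1(c) in characteristic $p$.

## 4. Equal characteristic zero

For parts (a) and (c) we need only the usual specialization of polynomial data.

**Lemma 4.1.** *Let $K$ be a field of characteristic zero. Suppose given finitely many elements and ideals of $K[x]=K[x_1,\dots,x_r]$, the ideals with chosen generators. Suppose also given finitely many true statements of the forms*
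$$y\in\mathfrak c,\qquad y\notin\mathfrak c,\qquad \mathfrak c:y\subseteq\mathfrak d,$$
*where $y,\mathfrak c,\mathfrak d$ are built from the data by sums and products. Then for every sufficiently large finitely generated subring $\Lambda\subseteq K$ and every maximal ideal of $\Lambda$, the statements remain true over the residue field $\kappa$, which is finite.*

**Proof.** Take $\Lambda$ to contain the coefficients of the data and of expressions witnessing the memberships. These memberships then survive every base change. For each remaining pair $(\mathfrak c,y)$ consider
$$0\to\Lambda[x]/(\mathfrak c:y)\xrightarrow{\,y\,}\Lambda[x]/\mathfrak c\to\Lambda[x]/(\mathfrak c,y)\to0 .$$
By generic freeness we may invert an element of $\Lambda$ to make the outer terms $\Lambda$-free. The sequence then splits over $\Lambda$, so the formation of $\mathfrak c:y$ commutes with every base change.

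If $y\notin\mathfrak c$, the first term is free and nonzero, so $y\notin\mathfrak c$ in every fiber. An inclusion $\mathfrak c:y\subseteq\mathfrak d$ is now a finite list of memberships, which we secure by enlarging $\Lambda$ again. ∎

**Theorem 4.2.** *Let $R$ be a regular ring containing $\mathbb Q$. If $(\mathfrak a,\mathfrak b,w,u)$ is admissible in $R$, then $u\in\mathfrak b^n$.*

**Proof.** We may localize and complete, so let $R=K[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak m$. Suppose that $u\notin\mathfrak b^n$.

By Krull's intersection theorem, $u\notin\mathfrak b^n+\mathfrak m^\nu$ for some $\nu\geq1$. Since $w^2$ is a nonzerodivisor on $R/\mathfrak b$, the Artin–Rees lemma for $w^2(R/\mathfrak b)\subseteq R/\mathfrak b$ gives $\mu\ge\nu$ satisfying (3) below. Choose $j\geq1$ with
$$\frac{(s+j)(j+1)}{j^2}<1+\frac1\nu ,$$
and put $M=nj^2(d+\mu)$. Using (A1) and (2.1), we have:

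1. $\mathfrak a^{k+1}\subseteq\mathfrak b+\mathfrak m^\mu$;
2. $(wu)^{s+j}\in\mathfrak a^{(h+k)nj}+\mathfrak m^M$;
3. $(\mathfrak b+\mathfrak m^\mu):w^2\subseteq\mathfrak b+\mathfrak m^\nu$;
4. $u\notin\mathfrak b^n+\mathfrak m^\nu$.

Since $M\ge\mu\ge\nu$, these are statements about $R/\mathfrak m^M=K[x]/(x)^M$. Truncate $w$, $u$ and the generators of $\mathfrak a$ and $\mathfrak b$ modulo $\mathfrak m^M$, and apply Lemma 4.1. We may then assume that (1)–(4) hold in $\kappa[x]$, where $\kappa$ has characteristic $p$, $\mathfrak m=(x)$, and $\mathfrak a$ still has $h$ generators. We show that this is impossible.

Put $t=\lceil q/(nj^2)\rceil$ and $m=(s+j)(j+1)t$. By the choice of $j$, we may take $q$ so large that
$$q\le nm<q+q/\nu .$$
Raise (2) to the power $jt+t$. Each term of the expansion has at least $jt$ factors from the first summand or at least $t$ from the second. By Lemma 2.4(a) and (1),
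$$(wu)^m\in\mathfrak a^{(h+k)nj^2t}+\mathfrak m^{Mt}\subseteq\mathfrak a^{(h+k)q}+\mathfrak m^{(d+\mu)q}\subseteq(\mathfrak b+\mathfrak m^\mu)^{[q]} .$$
As $m\le2q$, the element $(w^2)^qu^m$ lies in the last ideal. So (F1) and (3) give $u^m\in(\mathfrak b+\mathfrak m^\nu)^{[q]}$, and hence $u^{nm}\in(\mathfrak b^n+\mathfrak m^\nu)^{[q]}$.

By (4), the ideal $(\mathfrak b^n+\mathfrak m^\nu):u$ is proper. It contains $\mathfrak m^\nu$, so it lies in $\mathfrak m$. Applying (F1) once more gives
$$u^{nm-q}\in\mathfrak m^{[q]}\subseteq\mathfrak m^q .$$
But $u$ has order less than $\nu$ at the origin, by (4), and $nm-q<q/\nu$. Thus $u^{nm-q}$ has order less than $q$, a contradiction. ∎

**Theorem 4.3.** *Theorem 3.3 also holds over a field $K$ of characteristic zero.*

**Proof.** Write $R=K[x]/H$, of dimension $d$, and lift the quadruple to $K[x]$, with $H\subseteq\mathfrak b$. Suppose that $\delta_1\cdots\delta_nu\notin\mathfrak b^n+H$ for some Jacobian minors $\delta_i$. By generic smoothness, choose $v$ with $H:v=H$ such that $R_v$ is smooth over $K$.

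Lemma 4.1 preserves this nonmembership, the conditions (A1)–(A3) modulo $H$, the inclusion $H\subseteq\mathfrak b$ and the equality $H:v=H$. It also keeps in $H$ the polynomials from which the $\delta_i$ are formed. For large $\Lambda$, the model of $R_v$ is smooth over $\Lambda$ of relative dimension $d$.

In a closed fiber $R_\kappa$, the element $v$ is therefore a nonzerodivisor, and $(R_\kappa)_v$ is smooth of pure dimension $d$. So $R_\kappa$ is reduced and equidimensional of dimension $d$. This contradicts Theorem 3.3. ∎

**Discussion 4.4: equational tight closure.** It remains to prove (b). Equational tight closure is tested on completed local rings, by means of finitely generated models [HH3, (3.4.3)]. We use the definition in the following form. To prove $u\in\mathfrak c^*$, it suffices to give, for each completed local ring $\widehat{R_P}$,

* a finitely generated $\mathbb Z$-algebra $B_0$ with a map $B_0\to\widehat{R_P}$,
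* an element $u_0$ mapping to $u$, and an ideal $\mathfrak c_0$ mapping into $\mathfrak c\widehat{R_P}$,

such that $u_0$ lies in the tight closure of $\mathfrak c_0$ in $B_0/pB_0$ for all but finitely many primes $p$.

We construct the model from the following theorem: *a power series ring over a field of characteristic zero is a filtered colimit of smooth $\mathbb Q$-algebras.* It follows from [AR] and is a special case of Popescu's theorem [Po].

A complex in nonnegative degrees is *acyclic* if its homology vanishes in positive degrees. We regard every sequence as regular on the zero module. The next lemma is standard.

**Lemma 4.5.** *Let $C$ be a local ring and $G$ a complex of finitely generated $C$-modules in nonnegative degrees. Let $y=y_1,\dots,y_l$ be a sequence in the maximal ideal that is regular on every $G_i$. If $G/yG$ is acyclic, then $G$ is acyclic and $y$ is regular on $H_0(G)$.*

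**Proof.** For $l=1$, the long exact sequence of $0\to G\xrightarrow{y}G\to G/yG\to0$ shows that $y$ is injective on $H_0(G)$ and surjective on $H_i(G)$ for $i\ge1$. The latter modules vanish by Nakayama's lemma. In general, apply this case to $y_i$ and $G/(y_1,\dots,y_{i-1})G$ for $i=l,\dots,1$. ∎

**Theorem 4.6.** *Let $R$ contain $\mathbb Q$, and let $(\mathfrak a,\mathfrak b,w,u)$ be admissible in $R$. If $\mathfrak b$ has finite projective dimension, then $u\in(\mathfrak b^n)^*$.*

**Proof.** We may assume that $R$ is complete local, and so a quotient of $T=K[[x]]$. Choose finite free resolutions of $R$ over $T$ and of $R/\mathfrak b$ over $R$, each of rank one in degree zero.

Write $T$ as a filtered colimit of smooth $\mathbb Q$-algebras $A$. For $A$ far enough along, the first resolution comes from a finite complex $L$ of free $A$-modules. Put $B=H_0(L)$, a quotient of $A$ with $B\otimes_AT=R$. As $A$ advances, the rings $B$ have colimit $R$. We may therefore also assume that:

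* the second resolution comes from a finite complex $F$ of free $B$-modules, with $H_0(F)=B/\mathfrak b'$;
* the quadruple comes from a quadruple $(\mathfrak a',\mathfrak b',w',u')$ in $B$ satisfying (A1) and (A2).

We claim that, after localizing $A$, the complex $F$ is acyclic and (A3) holds.

Let $C$ be the localization of $T\otimes_{\mathbb Q}A$ at the inverse image of the maximal ideal of $T$ under the multiplication map. The ring $C$ is regular, being a localization of a smooth $T$-algebra. Hence the kernel of the surjection $C\to T$ is generated by a regular sequence $y$. Also $C$ is faithfully flat over $A_{\mathfrak p}$, where $\mathfrak p$ is the contraction to $A$ of the maximal ideal of $T$. Applying $-\otimes_AC$ and reducing modulo $y$ is the same as applying $-\otimes_AT$. We use Lemma 4.5 three times.

1. For $L\otimes_AC$, it shows that $y$ is regular on $B\otimes_AC$.
2. It therefore applies to $F\otimes_AC$. This complex is acyclic, and $y$ is regular on $(B/\mathfrak b')\otimes_AC$.
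3. It therefore applies to the two-term complex given by $w'$ on $(B/\mathfrak b')\otimes_AC$, whose reduction is the injection $w\colon R/\mathfrak b\to R/\mathfrak b$. So $w'$ is a nonzerodivisor on $(B/\mathfrak b')\otimes_AC$.

By faithful flatness, the claim holds over $A_{\mathfrak p}$. Only finitely many finitely generated homology modules are involved, so it holds after inverting one element of $A\setminus\mathfrak p$. That element is a unit in $T$, so we retain the map $B\to R$.

Now choose a finitely generated $\mathbb Z$-subalgebra $B_0\subseteq B$, with $B_0\otimes\mathbb Q=B$, over which the complex and the quadruple are defined. Call the latter $(\mathfrak a_0,\mathfrak b_0,w_0,u_0)$. After inverting one integer, the complex resolves $B_0/\mathfrak b_0$ and the quadruple is admissible.

The modules $B_0$, $B_0/\mathfrak b_0$ and $B_0/(\mathfrak b_0,w_0)$ have finitely many associated primes. So all but finitely many prime numbers $p$ are nonzerodivisors on all three. Reduction modulo such a $p$ preserves both the resolution and the injectivity of $w_0$ on $B_0/\mathfrak b_0$. Theorem 2.5 now gives
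$$u_0^Nu_0^q\in(\mathfrak b_0^n)^{[q]}\quad\text{in }B_0/pB_0\text{ for all }q,$$
with $N$ independent of $p$, and puts $u_0$ in the tight closure of $\mathfrak b_0^n$ there. Discussion 4.4 completes the proof. ∎

By Lemma 2.2, Theorems 4.2, 4.6 and 4.3 give parts (a), (b) and (c) of Theorem 1.1 in characteristic zero. The proof of Theorem 1.1 is complete.

## 5. Questions

Can part (b) in characteristic zero be proved without desingularization? The obstacle to using truncation is that equational tight closure asks for one finitely generated model, while truncation gives a different model for each order.

The proof of Theorem 3.3 spends $n-1$ minors in reaching (3.2) and one more in leaving it. Hochster and Huneke ask in [HH2, Example 3.8] whether $J^{n-1}I^{(hn)}\subseteq(I^n)^*$. Our argument does not decide this. Can a tight closure relation in $R$ be extracted from (3.2) without the last minor?

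Finally, part (a) is known in mixed characteristic through perfectoid methods [MS], [Mur]. Is there a proof in that setting as elementary as the proof of Theorem 4.2?
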